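\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A short proof of identifiability in acoustic tomography]{A short proof of global identifiability in acoustic tomography of a moving fluid with low regularity parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of B.~Liu states that in dimension $n\ge 3$ the Dirichlet--to--Neumann map determines the operator $-\Delta-2iA\cdot\nabla+q$, with $A\in H^1\cap L^\infty$ and $q\in L^\infty$, up to a gauge transformation. We give a short, self-contained proof. It uses no boundary determination, no passage to a larger domain and no pseudodifferential calculus, and it works for Lipschitz boundaries. The determination of $A$ on the boundary, previously a step in the proof, becomes a corollary.
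\end{abstract}

\maketitle

\section{Introduction and statement of results}

Suppose that a moving fluid fills a bounded open set $\Omega\subset\R^n$, $n\ge3$, whose boundary is Lipschitz. A standard model for time-harmonic sound of frequency $\omega$ in the fluid is the equation
\[
L_{A,q}u:=(-\Delta-2iA\cdot\nabla+q)u=0\quad\text{in}\quad\Omega,
\]
with
\[
A=\frac{\omega v}{c^2}+\frac i2\frac{\nabla\rho}{\rho},\qquad q=-\frac{\omega^2}{c^2}-2i\omega\frac{\alpha}{c}.
\]
Here $c$, $\rho$, $v$, $\alpha$ are the sound speed, density, velocity and absorption, see \cite{Ag}, \cite{AN}, \cite{Liu}. Acoustic tomography seeks these parameters from measurements on $\p\Omega$, and its main step is the recovery of $A$ and $q$.

From now on $A\in(H^1\cap L^\infty)(\Omega;\C^n)$ and $q\in L^\infty(\Omega;\C)$ are arbitrary. The dot product is complex bilinear, and we set
\[
B_{A,q}(u,w)=\int_\Omega\big(\nabla u\cdot\nabla w-2i(A\cdot\nabla u)w+quw\big)\,dx,\qquad u,w\in H^1(\Omega).
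\]

\textbf{Assumption A.} The only solution of $L_{A,q}u=0$ in $H^1_0(\Omega)$ is $u=0$.

By the Fredholm alternative, each $f\in H^{1/2}(\p\Omega)$ is then the trace of exactly one solution $u\in H^1(\Omega)$. The Dirichlet--to--Neumann map $\Lambda_{A,q}:H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega)$ is given by
\[
\langle\Lambda_{A,q}f,w|_{\p\Omega}\rangle=B_{A,q}(u,w),\qquad w\in H^1(\Omega).
\]

Conjugating $L_{A,q}$ by $e^{i\varphi}$, where $\varphi$ is smooth and vanishes on $\p\Omega$ together with its gradient, changes the coefficients but not $\Lambda_{A,q}$, see \cite{Sun}. For Lipschitz $A$, Agaltsov \cite{Ag} and Agaltsov and Novikov \cite{AN} obtained uniqueness up to such a gauge, and identified the fluid parameters, by reduction to the magnetic Schr\"odinger operator. For $A\in H^1\cap L^\infty$ that reduction produces an unbounded electric potential. This case was settled for smooth boundaries by Liu \cite[Theorem 1.1]{Liu}, and our aim is a simpler proof of Liu's theorem.

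\begin{thm}\label{thm_main}
Let $n\ge3$, and let $\Omega\subset\R^n$ be open and bounded, with Lipschitz boundary. For $j=1,2$, let $A_j\in(H^1\cap L^\infty)(\Omega;\C^n)$ and $q_j\in L^\infty(\Omega;\C)$ satisfy Assumption A. Then $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$ implies that
\begin{equation}\label{eq_gauge}
A_1=A_2+\nabla\varphi,\qquad q_1=q_2+2A_2\cdot\nabla\varphi+(\nabla\varphi)^2-i\Delta\varphi\quad\text{in}\quad\Omega
\end{equation}
for some $\varphi\in W^{1,\infty}(\Omega;\C)$. One can choose $\varphi$ so that $e^{i\varphi}=1$ on $\p\Omega$.
\end{thm}

The proof also gives \cite[Proposition A.1 and Corollary 1.2]{Liu}.

\begin{cor}\label{cor_main}
If $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$ in the setting of Theorem \ref{thm_main}, then $A_1$ and $A_2$ have the same trace on $\p\Omega$. If moreover all four coefficients are real, then $A_1=A_2$ and $q_1=q_2$.
\end{cor}

\textbf{Remark.} The results on the fluid parameters in \cite[Corollaries 1.3--1.5]{Liu} are deduced there from these two statements. We have nothing to add to that deduction.

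We turn to earlier work. Complex geometric optics (CGO) solutions were introduced by Sylvester and Uhlmann \cite{SU}. The scheme of recovering first the curl of $A$ and then the scalar term comes from the magnetic problem \cite{Sun}, \cite{NSU}, where Krupchyk and Uhlmann \cite{KU14} reached bounded potentials. For the advection diffusion equation, Pohjola \cite{Poh} treated H\"older vector fields of exponent above $2/3$, and Krupchyk and Uhlmann \cite{KU18} treated real vector fields in $H^1\cap L^\infty$. The only proof of Theorem \ref{thm_main} known to us is that of \cite{Liu}, which adapts \cite{KU18}. We keep the two-step scheme. We also keep the observation of \cite{KU18} that smoothing at scale $h^{1/2}$ gives CGO remainders of size $o(h^{1/2})$, which is just enough. The proof is shortened in four ways.

\begin{enumerate}
\item In \cite{Poh}, \cite{KU18}, \cite{Liu} the vector field is first determined on $\p\Omega$, by a separate construction of concentrating solutions. In \cite{Liu} the Cauchy data are then transferred to a ball and compared with those of a third, gauge transformed, operator. We omit all of this and work in $\Omega$. The price is one boundary integral. It tends to zero because the squares of the remainders tend to zero in $W^{1,1}(\Omega)$.

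\item Testing against Cauchy transforms of functions supported outside $\overline\Omega$ gives at once the existence of the gauge and its values on every component of $\p\Omega$. This replaces the Eskin--Ralston lemma \cite{ER}, \cite[Proposition 3.3]{KU14}. Holomorphic test functions were used for a related purpose in \cite{DKSU}, \cite{KS}.

\item We smooth an exact solution of the transport equation, rather than the coefficient $A$. The error is then linear in the amplitude, and Plancherel's theorem estimates it. Weighted estimates for the Cauchy transform and the Gagliardo--Nirenberg inequality are not needed.

\item The Carleman estimate with a gain of two derivatives is due to Salo and Tzou \cite{ST} and Krupchyk and Uhlmann \cite{KU14}, and rests on the convexified weights of \cite{KSjU}. We prove the case we need directly, by factoring the conjugated Laplacian. Factorizations of this kind appear in \cite{KSaU}, \cite{Chung}.
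\end{enumerate}

No result of these papers is used below. Besides basic functional analysis and distribution theory, we need two classical facts about bounded Lipschitz sets.

\begin{enumerate}
\item[(E)] There is an extension operator that maps $W^{k,p}(\Omega)$ boundedly to $W^{k,p}(\R^n)$ for all integers $k\ge0$ and all $1\le p\le\infty$ simultaneously \cite[Chapter VI, Theorem 5]{Stein}.
\item[(T)] The trace is bounded from $W^{1,p}(\Omega)$ to $L^p(\p\Omega)$ for $1\le p<\infty$, and Green's formula holds \cite[Section 4.3]{EG}.
\end{enumerate}

The CGO solutions are built in Section \ref{sec_CGO} and applied to the inverse problem in Section \ref{sec_proof}.

\section{Construction of complex geometric optics solutions}\label{sec_CGO}

In this section $P$ is either $L=L_{A,q}$ or its transpose,
\[
L^tw=-\Delta w+2i\nabla\cdot(Aw)+qw.
\]
Fix $\theta=\mu_1+i\mu_2$, where $\mu_1,\mu_2\in\R^n$ are orthonormal, so that $\theta\cdot\theta=0$. We use orthonormal coordinates with $x_1=\mu_1\cdot x$ and $x_2=\mu_2\cdot x$, and we fix $R$ with $\overline\Omega\subset\{|x|<R\}$. For $0<h\le1$, put
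\[
N=\theta\cdot\nabla=\p_1+i\p_2,\qquad P_\theta=e^{-\theta\cdot x/h}Pe^{\theta\cdot x/h}.
\]
We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, and $\|w\|_{H^{\pm1}_\scl}=\|(1-h^2\Delta)^{\pm1/2}w\|$.

\begin{prop}\label{prop_solv}
There is $C>0$ such that for all small $h$ and all $f\in L^2(\Omega)$, the equation $P_\theta r=f$ in $\Omega$ has a solution $r\in H^1(\Omega)$ with
\[
\|r\|_{L^2(\Omega)}+h\|\nabla r\|_{L^2(\Omega)}\le Ch\|f\|_{L^2(\Omega)}.
\]
\end{prop}

\begin{proof}
Let $\psi=x_1+Mhx_1^2/2$, where $M\ge1$ will be fixed below. Let $h$ be so small that $MhR\le1/2$ and $Mh^2\le1$. Then $\psi'=1+Mhx_1$ satisfies $|\psi'|\le3/2$ in the slab $|x_1|\le R$. Let $K$ be the Fourier multiplier $h|\xi'|$ in the variables $x'=(x_2,\dots,x_n)$. It commutes with $\p_1$ and $\psi'$, so
\[
e^{\psi/h}h^2\Delta e^{-\psi/h}=(h\p_1-\psi')^2-K^2=ET,
\]
where $E=h\p_1-\psi'-K$ and $T=h\p_1-\psi'+K$.

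Let $w\in C_0^\infty(\Omega)$. Expanding the square and integrating by parts in $x_1$ gives
\[
\|Tw\|^2=\|h\p_1w\|^2+\|(K-\psi')w\|^2+Mh^2\|w\|^2.
\]
Since $\|h\nabla_{x'}w\|=\|Kw\|\le\|(K-\psi')w\|+\frac32\|w\|$, it follows that
\begin{equation}\label{eq_T}
Mh^2\|w\|_{H^1_\scl}^2\le6\|Tw\|^2.
\end{equation}
The operator $E$ is the sum of $-Mhx_1$ and the Fourier multiplier $ih\xi_1-1-h|\xi'|$, whose modulus is at least $(1+h^2|\xi|^2)^{1/2}$. As $Tw$ is supported in the slab,
\begin{equation}\label{eq_E}
\|ETw\|_{H^{-1}_\scl}\ge(1-MhR)\|Tw\|\ge\tfrac12\|Tw\|\ge\tfrac15\sqrt M\,h\|w\|_{H^1_\scl},
\end{equation}
the last step by \eqref{eq_T}.

With $\nabla_\psi=h\nabla-\psi'\mu_1$, the lower order part of $e^{\psi/h}h^2P^te^{-\psi/h}w$ is
\[
-2ihA\cdot\nabla_\psi w+h^2qw\qquad\text{or}\qquad 2ih\nabla_\psi\cdot(Aw)+h^2qw.
\]
In either case its $H^{-1}_\scl$ norm is at most $C_0h\|w\|_{H^1_\scl}$, where $C_0$ depends only on $n$ and the $L^\infty$ norms of $A$ and $q$. Fixing $M=25(C_0+1)^2$ in \eqref{eq_E}, we obtain the Carleman estimate
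\[
\|w\|_{H^1_\scl}\le h\|e^{\psi/h}P^te^{-\psi/h}w\|_{H^{-1}_\scl},\qquad w\in C_0^\infty(\Omega).
\]

Now $e^{\psi/h}=\kappa e^{\theta\cdot x/h}$, where $\kappa=e^{Mx_1^2/2-ix_2/h}$. The functions $\kappa$, $\kappa^{-1}$ and $h\nabla\kappa$ are bounded on $\Omega$ uniformly in $h$. By the Carleman estimate, the linear functional
\[
e^{\psi/h}P^te^{-\psi/h}w\longmapsto\int_\Omega\kappa^{-1}fw\,dx
\]
is well defined on a subspace of $H^{-1}_\scl$ and has norm at most $Ch\|f\|_{L^2(\Omega)}$. By the Hahn--Banach theorem it is represented by some $r_0\in H^1(\R^n)$ with $\|r_0\|_{H^1_\scl}\le Ch\|f\|_{L^2(\Omega)}$. This means that $e^{-\psi/h}Pe^{\psi/h}r_0=\kappa^{-1}f$ in $\Omega$, and we take $r=\kappa r_0$.
\end{proof}

Since $A\in H^1(\Omega)$, we can write $P=-\Delta+V\cdot\nabla+Q$ with $V\in L^\infty(\Omega)$ and $Q\in L^2(\Omega)$. Namely, $(V,Q)=(-2iA,q)$ for $L$, and $(V,Q)=(2iA,q+2i\nabla\cdot A)$ for $L^t$. Then
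\[
hP_\theta=hP-2N+\theta\cdot V.
\]
Let $s\in\{0,1\}$, and let $a$ be an amplitude such that
\begin{equation}\label{eq_ampl}
a\in L^\infty(\R^n),\qquad a,\,Na\in H^s_\loc(\R^n),\qquad 2Na=(\theta\cdot V)a\quad\text{in}\quad\Omega.
\end{equation}
After multiplying $a$ by a smooth cutoff equal to $1$ near $\overline\Omega$, we may assume that $a,Na\in H^s(\R^n)$.

Write $f_h=e^{h\Delta}f$. For every $f\in H^s(\R^n)$, as $h\to0$,
\begin{equation}\label{eq_heat}
\|f_h-f\|+h\|\Delta f_h\|+h\|\nabla f_h\|=o(h^{s/2}).
\end{equation}
Indeed, the multipliers in the first two terms are bounded by $\min(1,h|\xi|^2)$. The function $h^{-s/2}\min(1,h|\xi|^2)$ is at most $|\xi|^s$ and tends to $0$ pointwise, so Plancherel's theorem and dominated convergence apply. The third multiplier is at most $h^{(1+s)/2}|\xi|^s$.

Subtracting the transport equation in \eqref{eq_ampl}, we get in $\Omega$
\[
hP_\theta a_h=-h\Delta a_h+hV\cdot\nabla a_h+hQa_h-2\big((Na)_h-Na\big)+(\theta\cdot V)(a_h-a).
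\]
Every term on the right is $o(h^{s/2})$ in $L^2(\Omega)$. For $hQa_h$ this follows from $\|a_h\|_{L^\infty}\le\|a\|_{L^\infty}$, and for the others from \eqref{eq_heat} with $f=a$ and $f=Na$. Let $r$ be the solution of $P_\theta r=-P_\theta a_h$ given by Proposition \ref{prop_solv}, and put $m=a_h+r$. Using \eqref{eq_heat} once more, we arrive at the following result.

\begin{prop}\label{prop_cgo}
Let $s\in\{0,1\}$ and let $a$ satisfy \eqref{eq_ampl}. For all small $h$ there is $m\in H^1(\Omega)$ such that $P(e^{\theta\cdot x/h}m)=0$ in $\Omega$ and
\[
\|m-a\|_{L^2(\Omega)}+h\|\nabla m\|_{L^2(\Omega)}=o(h^{s/2}),\qquad h\to0.
\]
\end{prop}

Note that \eqref{eq_ampl} is unchanged when $\theta$ is replaced by $-\theta$.

The amplitudes will come from the Cauchy transform. Write $z=x_1+ix_2$ and $x''=(x_3,\dots,x_n)$. For compactly supported $f\in L^\infty(\R^n)$, let
\[
N^{-1}f(x)=\frac1{2\pi}\int_{\R^2}\frac{f(x-y_1\mu_1-y_2\mu_2)}{y_1+iy_2}\,dy.
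\]
This is convolution with a fundamental solution of $N$. Hence $NN^{-1}f=f$, and $N^{-1}Nf=f$ if $f$ is Lipschitz. The formula shows that $N^{-1}f$ is bounded, is $O(|z|^{-1})$ uniformly in $x''$, and vanishes for large $|x''|$. It is smooth if $f$ is smooth. It lies in $H^1_\loc$ if $f\in H^1$, by Minkowski's inequality and the local integrability of the kernel. Finally, if $\Phi$ and $N\Phi$ are bounded, then $Ne^\Phi=(N\Phi)e^\Phi$, as one sees by mollifying $\Phi$.

\section{Proof of Theorem \ref{thm_main} and Corollary \ref{cor_main}}\label{sec_proof}

We abbreviate $L_j=L_{A_j,q_j}$ and $B_j=B_{A_j,q_j}$. We extend $A_1$ and $A_2$ by zero to $\R^n$ and put $F=A_1-A_2$. Throughout, $u_1,u_2\in H^1(\Omega)$ are solutions of $L_1u_1=0$ and $L_2^tu_2=0$. In other words,
\begin{equation}\label{eq_weak}
B_1(u_1,w)=B_2(w,u_2)=0\quad\text{for all}\quad w\in H^1_0(\Omega).
\end{equation}
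Let $u$ be the solution of $L_2u=0$ with $u-u_1\in H^1_0(\Omega)$. Equality of the Dirichlet--to--Neumann maps gives $B_1(u_1,u_2)=B_2(u,u_2)$, so by \eqref{eq_weak},
\begin{equation}\label{eq_identity}
B_1(u_1,u_2)=B_2(u_1,u_2).
\end{equation}

Suppose that $a$ and $b$ have the regularity required in \eqref{eq_ampl}, and that
\begin{equation}\label{eq_transport}
Na=-i(\theta\cdot A_1)a,\qquad Nb=i(\theta\cdot A_2)b\quad\text{in}\quad\Omega.
\end{equation}
Proposition \ref{prop_cgo}, applied to $L_1$, $\theta$, $a$ and to $L_2^t$, $-\theta$, $b$, gives solutions
\begin{equation}\label{eq_sol}
u_1=e^{\theta\cdot x/h}m_1,\qquad u_2=e^{-\theta\cdot x/h}m_2,
\end{equation}
with $m_1$ close to $a$ and $m_2$ close to $b$. We use them first with $s=0$ and then with $s=1$.

\medskip
\textbf{Step 1. Construction of the gauge.}
Fix $\theta$ and $\beta\in C_0^\infty(\R^n\setminus\overline\Omega)$, and set
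\[
\Phi_j=N^{-1}(-i\theta\cdot A_j),\qquad\Psi=\Phi_1-\Phi_2=N^{-1}(-i\theta\cdot F),\qquad\eta=N^{-1}\beta.
\]
The amplitudes $a=e^{\Phi_1}$ and $b=e^{-\Phi_2}\eta$ are bounded, as are $Na$ and $Nb$. They satisfy \eqref{eq_transport}, because $N\eta=0$ in $\Omega$. Take the solutions \eqref{eq_sol} with $s=0$. As $h\to0$, the product $u_1u_2$ is bounded in $L^1(\Omega)$, and
\[
hu_2\nabla u_1=(\theta m_1+h\nabla m_1)m_2\longrightarrow\theta e^\Psi\eta\quad\text{in}\quad L^1(\Omega).
\]
Identity \eqref{eq_identity} reads $\int_\Omega\big(-2i(F\cdot\nabla u_1)u_2+(q_1-q_2)u_1u_2\big)\,dx=0$. Multiplying it by $h/2$ and letting $h\to0$, we find
\[
0=\int_{\R^n}(-i\theta\cdot F)e^\Psi\eta\,dx=\int_{\R^n}N(e^\Psi-1)\,\eta\,dx=-\int_{\R^n}(e^\Psi-1)\beta\,dx.
\]
To justify the integration by parts, insert a cutoff $\chi(z/\lambda)$, where $\chi\in C_0^\infty(\C)$ equals $1$ near $0$. The extra term is $O(\lambda^{-1})$ as $\lambda\to\infty$, since $(e^\Psi-1)\eta$ is $O(|z|^{-2})$ and vanishes for large $|x''|$. As $\beta$ is arbitrary,
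\begin{equation}\label{eq_outside}
e^\Psi=1\quad\text{almost everywhere in}\quad\R^n\setminus\overline\Omega.
\end{equation}

Thus $\Psi$ takes values in $2\pi i\mathbb Z$ outside $\overline\Omega$. Since $\Psi$ tends to zero at infinity, it has compact support. We may therefore take the Fourier transform of $N\Psi=-i\theta\cdot F$ pointwise, which gives
\[
\theta\cdot\widehat F(\xi)=0\quad\text{whenever}\quad\xi\in\R^n,\quad\theta\cdot\xi=0.
\]
Let $\xi\ne0$, and let $\mu_1$ be any unit vector orthogonal to $\xi$. As $n\ge3$, there is a unit vector $\mu_2$ orthogonal to both. The two choices $\theta=\mu_1\pm i\mu_2$ yield $\mu_1\cdot\widehat F(\xi)=0$. Hence $\widehat F(\xi)$ is a multiple of $\xi$, that is, $F$ is curl free in $\R^n$.

By the Poincar\'e lemma, $F=\nabla\varphi$ for a Lipschitz function $\varphi$ on $\R^n$. It is constant for $|x|>R$, and we take this constant to be $0$. Then $\Psi=N^{-1}(-iN\varphi)=-i\varphi$. By \eqref{eq_outside} and continuity,
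\[
g:=e^{i\varphi}=1\quad\text{on}\quad\p\Omega.
\]

\medskip
\textbf{Step 2. The scalar term.}
The functions $(g-1)u_1$ and $(g-1)u_2$ belong to $H^1_0(\Omega)$. So \eqref{eq_weak} and \eqref{eq_identity} give $B_2(gu_1,u_2)=B_1(u_1,gu_2)$. Since $\nabla g=igF$, the integrand of $B_2(gu_1,u_2)-B_1(u_1,gu_2)$ is
\[
igF\cdot\nabla(u_1u_2)+(2A_2\cdot F+q_2-q_1)gu_1u_2.
\]
Therefore
\begin{equation}\label{eq_ell}
\ell(gu_1u_2)=0,\qquad\text{where}\qquad\ell(U)=\int_\Omega(iF\cdot\nabla U+pU)\,dx
\end{equation}
and $p=q_2+2A_2\cdot F+F\cdot F-q_1\in L^\infty(\Omega)$. The functional $\ell$ is bounded on $W^{1,1}(\Omega)$.

Fix $\xi\in\R^n$ and choose $\theta$ with $\theta\cdot\xi=0$. We have $\varphi|_\Omega\in H^2(\Omega)$, because $F|_\Omega\in H^1(\Omega)$. By (E) and a cutoff, $A_1|_\Omega$ and $\varphi|_\Omega$ have compactly supported extensions $\widetilde A\in(H^1\cap L^\infty)(\R^n)$ and $\widetilde\varphi\in(H^2\cap W^{1,\infty})(\R^n)$. Put
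\[
\Phi=N^{-1}(-i\theta\cdot\widetilde A),\qquad a=e^\Phi,\qquad b=e^{ix\cdot\xi-\Phi-i\widetilde\varphi}.
\]
Then $Na=-i(\theta\cdot\widetilde A)a$ and $Nb=i\theta\cdot(\widetilde A-\nabla\widetilde\varphi)b$, so \eqref{eq_transport} holds. All of $a$, $b$, $Na$, $Nb$ lie in the algebra $H^1_\loc\cap L^\infty$. We may thus take the solutions \eqref{eq_sol} with $s=1$. The remainders $r_1=m_1-a$ and $r_2=m_2-b$ satisfy
\[
\|r_j\|_{L^2(\Omega)}=o(h^{1/2}),\qquad\|\nabla r_j\|_{L^2(\Omega)}=o(h^{-1/2}).
\]
By the Cauchy--Schwarz inequality, $r_jr_k\to0$ in $W^{1,1}(\Omega)$ for all $j,k\in\{1,2\}$. Applying (T) to $r_j^2$, we conclude that
\begin{equation}\label{eq_trace}
r_j\longrightarrow0\quad\text{in}\quad L^2(\p\Omega).
\end{equation}

Since $gab=e^{ix\cdot\xi}$ in $\Omega$, identity \eqref{eq_ell} becomes
\[
\ell(e^{ix\cdot\xi})+\ell(gb\,r_1)+\ell(ga\,r_2)+\ell(g\,r_1r_2)=0.
\]
The last term tends to zero, as $g$ is Lipschitz and $r_1r_2\to0$ in $W^{1,1}(\Omega)$. The two middle terms have the form $\ell(fr_j)$, where $f\in(H^1\cap L^\infty)(\Omega)$ does not depend on $h$. Let $\nu$ be the outer unit normal, and take traces from inside $\Omega$. Green's formula gives
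\[
\ell(fr_j)=i\int_{\p\Omega}(\nu\cdot F)fr_j\,dS+\int_\Omega(p-i\nabla\cdot F)fr_j\,dx.
\]
Here $(\nu\cdot F)f\in L^2(\p\Omega)$ and $(p-i\nabla\cdot F)f\in L^2(\Omega)$. The first integral therefore tends to zero by \eqref{eq_trace}, and the second because $r_j\to0$ in $L^2(\Omega)$.

Hence $\ell(e^{ix\cdot\xi})=0$ for every $\xi\in\R^n$. With $p$ extended by zero, this says that the compactly supported distribution $p-i\nabla\cdot F$ has zero Fourier transform. Thus
\begin{equation}\label{eq_final}
i\Delta\varphi=p\quad\text{in}\quad\R^n.
\end{equation}
Restricted to $\Omega$, the relations $F=\nabla\varphi$ and \eqref{eq_final} are exactly \eqref{eq_gauge}. This proves Theorem \ref{thm_main}. \qed

\medskip
\textbf{Proof of Corollary \ref{cor_main}.}
The function $\varphi$ has compact support, and $\Delta\varphi\in L^2(\R^n)$ by \eqref{eq_final}. So $F=\nabla\varphi$ belongs to $H^1(\R^n)$. As $F$ vanishes outside $\Omega$, its trace on $\p\Omega$ is zero. If the coefficients are real, then so are $\varphi$ and $p$, and \eqref{eq_final} forces $\Delta\varphi=0$ in $\R^n$. A harmonic function with compact support is zero, so \eqref{eq_gauge} gives $A_1=A_2$ and $q_1=q_2$. \qed

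\end{document}
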